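\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Topological flatness for odd ramified unitary groups]{An elementary proof of topological flatness for local models of odd ramified unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smithling proved that the wedge and spin local models for ramified, quasi-split $GU_n$ are topologically flat when $n$ is odd, for every signature and every parahoric level. His argument rests on theorems of Haines--Ng\^o, G\"ortz, and Kottwitz--Rapoport about admissible sets and the Bruhat order. We give a short proof that uses none of this theory. To a point of the special fiber we attach a periodic permutation of $\ZZ$. By repeatedly exchanging two of its values, we deform the point to one that can be lifted to the generic fiber by inspection.
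\end{abstract}
\maketitle

\section{Introduction}

The local models of Rapoport and Zink \cite{RZ} are moduli schemes of linear-algebraic data which describe the singularities of integral models of PEL Shimura varieties with parahoric level. Pappas \cite{P} discovered that for ramified unitary groups they are in general not flat. One is thus led to look for further conditions that cut out the closure of the generic fiber.

To be specific, let $F/F_0$ be a ramified quadratic extension of discretely valued fields whose residue characteristic is not $2$. Take an odd integer $n=2m+1\geq 3$, a signature $(r,s)$ with $r+s=n$ and $s<r$, and a nonempty set $I\subset\{0,\dotsc,m\}$, which specifies the parahoric level. These data give projective $\OO_F$-schemes
\[
   M_I^\loc\subset M_I^\spin\subset M_I^\wedge\subset M_I^\naive
\]
with a common generic fiber. The largest is the scheme of Rapoport and Zink, the middle two are defined by the wedge condition of \cite{P} and the spin condition of \cite{PR}, and the smallest is the scheme-theoretic closure of the generic fiber. Our purpose is to give a new proof of the following theorem.

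\begin{mthm}[Smithling \cite{S1}]
For all $(r,s)$ and $I$ as above, the generic fiber is dense in $M_I^\wedge$ and in $M_I^\spin$. That is, both schemes are topologically flat over $\OO_F$, and both have the same underlying space as $M_I^\loc$.
\end{mthm}

Flatness itself is a finer question, which we do not address. The spin condition must in general be strengthened \cite{S4}; on the other hand, Luo \cite{L} has shown that $M_{\{0\}}^\wedge$ is flat over $p$-adic fields with $p\geq 2s-1$.

The proof in \cite{S1} identifies the Schubert cells in the special fiber of $M_I^\wedge$ with those indexed by an admissible set, which lie in $M_I^\loc$ by \cite[3.1]{PR}. To make the identification, it passes from $GU_n$ to $GSp_{2m}$ and then to $GL_{2m}$. It uses the theorems of Haines and Ng\^o \cite{HN} on admissible and permissible sets, their parahoric extension for $GL_{2m}$ by G\"ortz \cite{G2}, the inheritance of the Bruhat order from \cite{KR}, and a lemma on Steinberg fixed-point root data. Later approaches to topological flatness are more general, but they too go through admissible sets. The vertexwise criterion of Haines and He \cite{HH}, which builds on \cite{HN}, reduces such questions to maximal parahoric level; see \cite{YZZ} for an application. The uniform moduli descriptions of Louren\c co, Richarz, Viehmann, and Wedhorn \cite{LRVW} use either that criterion together with the quantum Bruhat graph, or known equalities between admissible and permissible sets.

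Our argument is direct. We extend a point of the special fiber of $M_I^\wedge$ to a complete lattice chain, and record the position of this chain by a permutation $w$ of $\ZZ$. The moduli conditions imply that $w$ moves no integer by more than $n$, and that it carries at most $s$ integers rightward across any given cut. If $w$ is \emph{extreme}, meaning that it shifts $s$ residue classes by $n$, shifts $s$ by $-n$, and fixes the rest, then the point has an explicit lift. The key observation is that any other $w$ admits an exchange of two values which preserves both bounds and increases $\sum_{j=1}^n(w(j)-j)^2$. Each exchange is realized by an affine line in the special fiber, and the theorem follows by induction. The only result on local models that we import is the equality of the generic fibers. In particular, no calculation with the spin condition is needed.

Several ingredients have well-known sources. Describing the special fiber by lattice chains over Laurent series is due to G\"ortz \cite{G1}, and in the present case to Pappas and Rapoport \cite[\S3.3]{PR}, who also lifted the extreme points \cite[3.1]{PR}. The plan of raising a permissible element by reflections until it becomes a translation is that of Kottwitz and Rapoport \cite{KR} for minuscule coweights, and was adapted to orthogonal groups in \cite{S2}. Permutations of $\ZZ$ are a standard model for affine Weyl groups \cite[Ch.~8]{BB}, and those of bounded displacement are familiar from \cite{KLS}. Lemmas \ref{normal}, \ref{refine}, and \ref{curve} are concrete forms of standard tools, namely the Bruhat decomposition, minimal coset representatives, and root subgroups; we prove them from scratch. The new ingredient is the choice of exchange in \S\ref{s:comb}, which replaces the theory of admissible sets for the non-minuscule coweight that occurs here.

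The paper is organized as follows. In \S\ref{s:lm} we recall the local models, and in \S\ref{s:flags} we describe their special fibers by lattices and permutations. In \S\ref{s:cells} we deduce the Main Theorem from one statement about permutations, which we prove in \S\ref{s:comb}.

\subsection*{Notation}
The data $n=2m+1=r+s$, with $0\leq s\leq m$, and $I$ are fixed throughout, and $J:=n\ZZ\pm I$. We choose uniformizers $\pi$ of $F$ and $\pi_0$ of $F_0$ with $\pi^2=\pi_0$. We also choose a complete discrete valuation ring $\OO$ dominating $\OO_F$ whose residue field $k$ is algebraically closed; see \cite[Thm.~29.1]{M}.

All congruences between integers are modulo $n$. An integer $j$ is \emph{central} if $j\equiv m+1$, or equivalently if $j\equiv 1-j$. The symbol $[P]$ is $1$ if the statement $P$ is true and $0$ otherwise.

\section{Unitary local models}\label{s:lm}

The definitions in this section are those of \cite{PR} and \cite[\S2]{S1}.

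\subsection{Pairings and standard lattices}
Give $V:=F^n$ the Hermitian form $\phi$ with $\phi(e_i,e_j)=\delta_{i,n+1-j}$ on the standard basis. The alternating form $\langle x,y\rangle:=\frac12\Tr_{F/F_0}(\pi^{-1}\phi(x,y))$ is the coefficient of $\pi$ in $\phi(x,y)\in F_0\oplus F_0\pi$. Define $e_j$ for all $j\in\ZZ$ by the rule $e_{j-n}=\pi e_j$, and put
\[
   \Lambda_i:=\OO_Fe_{i+1}\oplus\dotsb\oplus\OO_Fe_{i+n}.
\]
Then $\langle\ ,\ \rangle$ pairs $\Lambda_i$ perfectly with $\Lambda_{-i}$. For an $\OO_F$-algebra $R$, let $\Lambda_{i,R}:=\Lambda_i\otimes_{\OO_{F_0}}R$. On this module we write $u$ for the operator $\pi\otimes1$, and $\pi$ for the scalar $1\otimes\pi$.

\subsection{Naive local models}
An $R$-point of $M_I^\naive$ is a family of $u$-stable $R$-submodules $\F_i\subset\Lambda_{i,R}$, $i\in J$, with the following properties.
\begin{enumerate}
\item[(LM1)] Each $\F_i$ is locally a direct summand of rank $n$.
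\item[(LM2)] The maps $\Lambda_{i,R}\to\Lambda_{j,R}$ for $i\leq j$ send $\F_i$ into $\F_j$, and the isomorphism $\Lambda_{i,R}\to\Lambda_{i-n,R}$ induced by $\pi\colon\Lambda_i\to\Lambda_{i-n}$ sends $\F_i$ onto $\F_{i-n}$.
\item[(LM3)] $\F_{-i}$ is the annihilator of $\F_i$ under $\langle\ ,\ \rangle$.
\item[(LM4)] The characteristic polynomial of $u$ on $\F_i$ is $(T-\pi)^s(T+\pi)^r$.
\end{enumerate}
This defines a closed subscheme of a finite product of Grassmannians over $\OO_F$.

\subsection{Wedge and spin conditions}
The closed subscheme $M_I^\wedge\subset M_I^\naive$ is defined by
\begin{enumerate}
\item[(LM5)] $\bigwedge^{s+1}(u+\pi\mid\F_i)=0$ and $\bigwedge^{r+1}(u-\pi\mid\F_i)=0$ for all $i\in J$.
\end{enumerate}

The symmetric form $\frac12\Tr_{F/F_0}\phi$ is split on $V\otimes_{F_0}F$. It gives a decomposition $\bigwedge^n_F(V\otimes_{F_0}F)=X_1\oplus X_{-1}$, whose summands correspond to the two families of maximal isotropic subspaces. We label them as in \cite[\S2.5]{S1}, which corrects a sign in \cite{PR}; thus $X_1$ corresponds to the family of $\ker(u+\pi)$. The closed subscheme $M_I^\spin\subset M_I^\wedge$ is defined by
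\begin{enumerate}
\item[(LM6)] for all $i\in J$, the line $\bigwedge^n\F_i\subset\bigwedge^n\Lambda_{i,R}$ lies in the image of the module $\bigl(X_{(-1)^s}\cap\bigwedge^n\Lambda_{i,\OO_F}\bigr)\otimes_{\OO_F}R$.
\end{enumerate}

Over an $F$-algebra, $\F_i$ is the sum of its $\pi$- and $(-\pi)$-eigenspaces, of ranks $s$ and $r$, and both conditions hold automatically \cite[\S1.5.6, \S7.2.2]{PR}:
\begin{equation}\label{generic}
   M_I^\spin\otimes_{\OO_F}F=M_I^\wedge\otimes_{\OO_F}F=M_I^\naive\otimes_{\OO_F}F.
\end{equation}
Hence $M_I^\loc\subset M_I^\spin\subset M_I^\wedge$, and the Main Theorem amounts to the assertion that every point of $M_I^\wedge$ lies in $M_I^\loc$.

\section{Affine flags}\label{s:flags}

\subsection{Laurent series}
Let $R$ be $\OO$ or $k$. We again write $e_1,\dotsc,e_n$ for the standard basis of $R((u))^n$, and we set $e_{j-n}=ue_j$ for all $j\in\ZZ$. A nonzero vector is uniquely a series $\sum_{j\leq d}x_je_j$ with $x_j\in R$ and $x_d\neq0$; we call $d$ its \emph{degree}. Let $E_i$ consist of $0$ and the vectors of degree at most $i$.

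Let $h$ be the form on $R((u))^n$, Hermitian for $u\mapsto-u$, that has the same matrix as $\phi$. Then
\begin{equation}\label{h}
   h(e_i,e_j)=
   \begin{cases}
      \pm u^{1-l}&\text{if } i+j=1+ln \text{ with } l\in\ZZ,\\
      0&\text{if } i+j\not\equiv1.
   \end{cases}
\end{equation}
We write $g^*$ for the $h$-adjoint of an $R((u))$-linear map $g$, and call $g$ \emph{unitary} if $g^*g=1$. The coefficient of $u$ in $h$ is an alternating $R$-bilinear form, and $\perp$ denotes the annihilator for this form. It pairs $e_j$ with $e_{1-j}$, so $E_i^\perp=E_{-i}$.

Let $U(R)$ be the group of $R((u))$-linear maps $g$ with $(g-1)E_i\subset E_{i-1}$ for all $i$. It is stable under $*$, because $E_i^\perp=E_{-i}$. An element of $U(R)$ is given by arbitrary vectors $ge_j\in e_j+E_{j-1}$ for $1\leq j\leq n$, so the reduction map $U(\OO)\to U(k)$ is surjective. We let $U(\OO)$ act on $k((u))^n$ through this map.

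A \emph{lattice} will mean a $k[[u]]$-lattice $L\subset k((u))^n$. Then $L^\perp$ is $u^2$ times the $h$-dual of $L$, so $\perp$ is an involution on lattices that reverses inclusions and preserves colengths. Let $\deg L\subset\ZZ$ be the set of degrees of nonzero elements of $L$. Filtering by the $E_j$ shows that
\begin{equation}\label{length}
   \dim_kL'/L=\#(\deg L'\smallsetminus\deg L)\quad\text{for lattices } L\subset L'.
\end{equation}

\subsection{Lattice-theoretic description of the special fiber}\label{ss:fiber}
Since $\OO$ is complete, we have $R[[u]]/(u^2-\pi_0)=\OO_F\otimes_{\OO_{F_0}}R$ for $R=\OO$ as well as for $R=k$. Matching the vectors $e_j$ on the two sides gives identifications
\[
   \Lambda_{i,R}=E_{i+n}/(u^2-\pi_0)E_{i+n}.
\]
They are compatible with the maps in (LM2), and under them $h$ induces $\phi$. Hence each unitary element of $U(\OO)$ acts as an $\OO$-automorphism of $M_{I,\OO}^\naive:=M_I^\naive\otimes_{\OO_F}\OO$.

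For $R=k$ we get $\Lambda_{i,k}=E_{i+n}/E_{i-n}$. Writing $\F_i=L_i/E_{i-n}$, we identify $M_I^\naive(k)$ with the set of families of lattices $(L_i)_{i\in J}$ such that
\begin{enumerate}
\item[(L1)] $uL_i=L_{i-n}$, $L_i^\perp=L_{-i}$, and $L_i\subset L_j$ with colength $j-i$ for $i\leq j$;
\item[(L2)] $E_{i-n}\subset L_i\subset E_{i+n}$.
\end{enumerate}
Indeed, the colength condition says that $\dim\F_i$ is independent of $i$, and by duality this dimension is then $n$; and (LM4) holds because $u$ is nilpotent. The kernel of $u$ on $\F_i$ is $(L_i\cap E_i)/E_{i-n}$, so a point of $M_I^\wedge(k)$ also satisfies
\begin{enumerate}
\item[(L3)] $\dim_kL_i/(L_i\cap E_i)\leq s$.
\end{enumerate}

\subsection{Flags and their types}
A \emph{flag} is a family of lattices $L=(L_i)_{i\in\ZZ}$, indexed by all integers, that satisfies (L1). We write $L_J$ for the subfamily $(L_i)_{i\in J}$. By \eqref{length}, the set $\deg L_i\smallsetminus\deg L_{i-1}$ has a single element $w(i)$. The sets $\deg L_i$ have union $\ZZ$ and empty intersection, so $w$ is a permutation of $\ZZ$, with
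\[
   \deg L_i=w(\ZZ_{\leq i})\quad\text{and}\quad w(i+n)=w(i)+n.
\]
We call $w$ the \emph{type} of $L$.

Let $W$ be the group of permutations of $\ZZ$ that commute with $j\mapsto j+n$ and with $j\mapsto1-j$. For $w\in W$,
\begin{equation}\label{sum}
   i+j\equiv1\implies w(i)+w(j)=i+j.
\end{equation}
In particular, $w$ fixes every central integer.

For any permutation $w$ commuting with $j\mapsto j+n$, let $L_i^w$ be the lattice of series that involve only the vectors $e_{w(j)}$ with $j\leq i$. Then $(L^w_{-i})^\perp=L_i^{w'}$, where $w'(j):=1-w(1-j)$. So for $w\in W$, the family $L^w$ is a flag of type $w$.

\begin{lem}\label{normal}
Let $L$ be a flag of type $w$. Then $w\in W$, and $L=\gamma L^w$ for some unitary $\gamma\in U(\OO)$.
\end{lem}

\begin{proof}
For $1\leq j\leq n$, choose a vector in $L_{w^{-1}(j)}\cap(e_j+E_{j-1})$, and choose $g\in U(\OO)$ whose reduction sends $e_j$ to this vector. Then $gL_i^w\subset L_i$ for all $i$. As $g$ preserves degrees, equality holds by \eqref{length}. Taking annihilators gives
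\[
   gL_i^w=L_i=L_{-i}^\perp=(g^*)^{-1}L_i^{w'}.
\]
Comparing degrees, we find $w=w'$. So $w\in W$, and $g^*g$ stabilizes each $L_i^w$.

We now correct $g$ as in the classical polar decomposition. The series
\[
   \rho:=\sum_{l\geq0}\binom{-1/2}{l}(g^*g-1)^l
\]
has coefficients in $\ZZ[\frac12]$, and it converges $u$-adically to an element of $U(\OO)$ because $(g^*g-1)^nE_i\subset uE_i$. We have $\rho^*=\rho$ and $\rho\,g^*g\,\rho=1$, so $\gamma:=g\rho$ is unitary. Moreover $\rho L_i^w\subset L_i^w$. Hence $\gamma L_i^w\subset L_i$, and again equality holds by \eqref{length}.
\end{proof}

\section{Schubert cells in the special fiber}\label{s:cells}

By \eqref{normal}, the flags of a given type form a single orbit, or Schubert cell. We first bound the types that we need, and then show that the corresponding cells lie in the closure of the generic fiber.

\subsection{Permissibility}
For $w\in W$ and $i\in\ZZ$, define the \emph{crossing number}
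\[
   c_i=c_i(w):=\#\{\,j\in\ZZ\mid j\leq i<w(j)\,\}.
\]
If $L$ is a flag of type $w$, then $c_i=\dim_kL_i/(L_i\cap E_i)$ by \eqref{length}. Directly from the definition,
\begin{equation}\label{step}
   c_j-c_{j-1}=[w(j)>j]-[w^{-1}(j)<j].
\end{equation}
We call $w$ \emph{permissible} if
\begin{enumerate}
\item[(P1)] $|w(j)-j|\leq n$ for all $j\in\ZZ$, and
\item[(P2)] $c_i(w)\leq s$ for all $i\in\ZZ$.
\end{enumerate}
There are finitely many such $w$. A flag $L$ of permissible type satisfies $L_i\subset E_{i+n}$ for all $i$, and dually $E_{i-n}\subset L_i$. Hence $L_J\in M_I^\naive(k)$.

Permissibility does not depend on $I$. The next lemma accounts for all parahoric levels at once.

\begin{lem}\label{refine}
Every point of $M_I^\wedge(k)$ equals $L_J$ for some flag $L$ of permissible type.
\end{lem}

\begin{proof}
Let $(L_i)_{i\in J}$ be the point, and let $p<q$ be consecutive elements of $J$. As $j$ runs through $\ZZ$, the lattices
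\[
   L_p+(L_q\cap E_j)=L_q\cap(L_p+E_j)
\]
increase from $L_p$ to $L_q$ in steps of length at most $1$. Name the distinct ones $L_p\subset L_{p+1}\subset\dotsb\subset L_q$. The displayed equality shows that $\perp$ carries this chain to the one for $-q<-p$, and $u$ clearly carries it to the one for $p-n<q-n$. So we obtain a flag $L$. Let $w\in W$ be its type.

We claim that $w$ is increasing on $\{p+1,\dotsc,q\}$. For $i$ in this range, let $j$ be least with $L_i=L_p+(L_q\cap E_j)$. Then $L_{i-1}$ contains $L_q\cap E_{j-1}$ but misses some $x\in L_q\cap E_j$. This $x$ lies in $L_i$ and has degree $j$. No $y\in L_{i-1}$ has degree $j$, since otherwise $x\in ky+(L_q\cap E_{j-1})\subset L_{i-1}$. Thus $w(i)=j$, and the claim follows.

So $w(i)-i$ is weakly increasing for $p<i\leq q$. By (L2) at $p$ and $q$, we have $w(p+1)>p-n$ and $w(q)\leq q+n$. This gives (P1). By \eqref{step}, we have $c_i\leq c_{i-1}$ when $w(i)\leq i$, and $c_i\geq c_{i-1}$ when $w(i)>i$. So the sequence $c_p,\dotsc,c_q$ first weakly decreases and then weakly increases. Its two ends are at most $s$ by (L3), which gives (P2).
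\end{proof}

\subsection{Extreme types}
We call $w\in W$ \emph{extreme} if $w(j)-j\in\{n,0,-n\}$ for all $j$, and the value $n$ is taken on exactly $s$ residue classes.

\begin{lem}\label{lift}
If $w$ is extreme, then $L^w_J$ is the reduction of a point of $M_I^\naive(\OO)$.
\end{lem}

\begin{proof}
Write $\Lambda_i=\Lambda_i^+\oplus\Lambda_i^0\oplus\Lambda_i^-$ by sorting the basis vectors $e_j$ according as $w(j)-j$ is $n$, $0$, or $-n$. The substitution $j\mapsto1-j$ changes the sign of $w(j)-j$. Hence the summands have $\OO_F$-ranks $s$, $n-2s$, $s$, and $\Lambda_i^+$ is orthogonal to $\Lambda_{-i}^+\oplus\Lambda_{-i}^0$. Put
\[
   \F_i:=\Lambda_{i,\OO}^+\oplus(u-\pi)\Lambda_{i,\OO}^0.
\]
This is a direct summand of rank $2s+(n-2s)=n$, it reduces to $L_i^w/E_{i-n}$, and (LM2) is clear. Condition (LM3) follows from the orthogonality just noted and the identity
\[
   \langle(u-\pi)x,(u-\pi)y\rangle=\langle x,(\pi^2-u^2)y\rangle=0.
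\]
Finally, $u$ acts as $-\pi$ on the second summand of $\F_i$. So its characteristic polynomial on $\F_i$ is $(T^2-\pi^2)^s(T+\pi)^{n-2s}=(T-\pi)^s(T+\pi)^r$.
\end{proof}

\subsection{Exchanges}
An \emph{increasing pair} for $w\in W$ is a pair $(a,b)$ of noncentral integers with
\[
   a\not\equiv b,\qquad a<b,\qquad w(a)<w(b).
\]
Its \emph{conjugates} are the pairs $(a+ln,b+ln)$ and $(1-b+ln,1-a+ln)$ for $l\in\ZZ$, which are again increasing pairs. If $a+b\equiv1$, these two families coincide. Otherwise $a$, $b$, $1-a$, $1-b$ are pairwise incongruent. In either case distinct conjugates have no member in common. Let $\tau_{ab}\in W$ interchange the two members of every conjugate and fix all other integers.

Put $Q(w):=\sum_{j\bmod n}(w(j)-j)^2$. In passing from $w$ to $w\tau_{ab}$, each of the one or two families of conjugates adds $2(b-a)(w(b)-w(a))$ to this sum. Hence
\begin{equation}\label{Q}
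   Q(w\tau_{ab})>Q(w).
\end{equation}

\begin{lem}\label{curve}
Let $(a,b)$ be an increasing pair for $w\in W$. There are unitary automorphisms $g_t$ of $k((u))^n$, polynomial in $t\in k$, such that $g_0=1$ and the flag $g_tL^w$ has type $w\tau_{ab}$ for all $t\neq0$.
\end{lem}

\begin{proof}
Put $y_j:=e_{w(j)}$. By \eqref{sum}, these vectors also satisfy \eqref{h}. Let $T_{i,j}$ be the $k((u))$-linear map that sends $y_i$ to $y_j$ and kills $y_l$ for $l\not\equiv i$. Then $T_{i+n,j+n}=T_{i,j}$, and \eqref{h} gives $T_{i,j}^*=\pm T_{1-j,1-i}$. We define a map $N$ with $N^*=-N$ as follows.
\begin{enumerate}
\item[(i)] If $a+b\not\equiv1$, let $N:=T_{a,b}-T_{a,b}^*=T_{a,b}\pm T_{1-b,1-a}$.
\item[(ii)] If $a+b\equiv1$ and $a+b$ is odd, let $N:=T_{a,b}$, so that $N^*=\pm N$. Since $n$ is odd, $h(y_a,y_b)$ is up to sign an odd power of $u$. Hence $h(Ny_a,y_a)=-h(y_a,Ny_a)\neq0$, and $N^*=-N$.
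\item[(iii)] If $a+b\equiv1$ and $a+b=2d$ is even, let $N:=T_{a,d}-T_{a,d}^*=T_{a,d}\pm T_{d,b}$. Here $d$ is central, and $w(a)<w(d)=d<w(b)$ by \eqref{sum}.
\end{enumerate}
In each case $N^3=0$, so $g_t:=1+tN+\frac12t^2N^2$ satisfies $g_t^*=g_{-t}=g_t^{-1}$.

Fix $t\neq0$ and let $L:=g_tL^w$. We check that $L_i$ contains a vector of degree $w\tau_{ab}(i)$ for every $i$. If $(a',b')$ is a conjugate of $(a,b)$, then $L_{a'}$ contains $g_ty_{a'}$, of degree $w(b')$. Also $L_{b'}$ contains $y_{a'}$, of degree $w(a')$, because $g_{-t}y_{a'}\in L^w_{b'}$. In case (iii), $L_d$ contains
\[
   g_t\bigl(y_a-\tfrac t2y_d\bigr)=y_a+\tfrac t2y_d,
\]
of degree $w(d)$; by periodicity this settles all $i\equiv d$. For every remaining $i$, the lattice $L_i$ contains $g_ty_i=y_i$.

Thus, if $v\in W$ is the type of $L$, the element $\sigma:=v^{-1}w\tau_{ab}$ satisfies $\sigma(i)\leq i$ for all $i$. Since $\sigma(i)+\sigma(1-i)=1$, it is the identity.
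\end{proof}

\begin{rk}
It is essential in \eqref{curve} that $n$ is odd. If $n$ is even and $a+b=1+ln$ with $l$ odd, then $T_{a,b}$ is self-adjoint and there is no midpoint $d$ to use. For even $n$, the wedge local model is in general not topologically flat \cite{S3}.
\end{rk}

\subsection{Topological flatness of \texorpdfstring{$M_I^\wedge$ and $M_I^\spin$}{the wedge and spin models}}
We need one combinatorial fact, whose proof is given in \S\ref{s:comb}.

\begin{thm}\label{exchange}
If $w\in W$ is permissible and not extreme, then it has an increasing pair $(a,b)$ such that $w\tau_{ab}$ is permissible.
\end{thm}

Let $Z$ be the closure of the generic fiber in $M_{I,\OO}^\naive$.

\begin{prop}\label{closure}
If $L$ is a flag of permissible type $w$, then $L_J\in Z$.
\end{prop}

\begin{proof}
We use descending induction on $Q(w)$ over the finite set of permissible elements. The unitary elements of $U(\OO)$ act on $M_{I,\OO}^\naive$ over $\OO$, so they preserve $Z$. By \eqref{normal} we may therefore assume that $L=L^w$. If $w$ is extreme, then $L_J\in Z$ by \eqref{lift}.

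Otherwise, choose $(a,b)$ as in \eqref{exchange} and $g_t$ as in \eqref{curve}. Every flag $g_tL^w$ has permissible type, so $x_t:=(g_tL^w)_J$ lies in $M_I^\naive(k)$. The subspace $g_tL_i^w/E_{i-n}$ has constant dimension $n$. It is spanned by the vectors $g_te_{w(j)}$ with $i-2n<j\leq i$, which are polynomial in $t$. Hence $t\mapsto x_t$ is a morphism on $\mathbb A^1_k$. By \eqref{Q} and induction, $x_t\in Z$ for all $t\neq0$. Since $Z$ is closed, it contains $x_0=L_J$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{refine} and \eqref{closure}, $Z$ contains $M_I^\wedge(k)$. As $k$ is algebraically closed, $Z$ then contains the whole special fiber of $M_I^\wedge\otimes_{\OO_F}\OO$, and it contains the generic fiber by definition. The projection $M_{I,\OO}^\naive\to M_I^\naive$ maps $Z$ into $M_I^\loc$ by continuity, and it maps $M_I^\wedge\otimes_{\OO_F}\OO$ onto $M_I^\wedge$. So every point of $M_I^\wedge$ lies in $M_I^\loc$. In view of \eqref{generic}, this proves the theorem for both $M_I^\wedge$ and $M_I^\spin$.
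\end{proof}

\section{Combinatorics}\label{s:comb}

It remains to prove \eqref{exchange}. Fix a permissible $w\in W$ which is not extreme, and write $c_i=c_i(w)$. It helps to picture $w$ as a system of arrows $j\to w(j)$ on the line. If two consecutive arrows of length less than $n$ point the same way, we merge them, and no crossing number changes. If there are no such arrows, we extend two arrows across a gap where the crossing number is smallest.

\subsection{The effect of an exchange}

\begin{lem}\label{effect}
Let $(a,b)$ be an increasing pair for $w$ with $w(b)\leq a+n$ and $w(a)\geq b-n$. Then $w\tau_{ab}$ satisfies \textup{(P1)}, and $c_i(w\tau_{ab})-c_i$ is the number of conjugates $(a',b')$ of $(a,b)$ such that
\begin{equation}\label{cross}
   a'\leq i<b'\quad\text{and}\quad w(a')\leq i<w(b').
\end{equation}
\end{lem}

\begin{proof}
Up to sign, the new displacements are $w(a)-b$ and $w(b)-a$, and we have $-n\leq w(a)-b<w(b)-a\leq n$. Interchanging the values at $a'$ and $b'$ changes $c_i=\sum_j[j\leq i]\,[i<w(j)]$ by
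\[
   \bigl([a'\leq i]-[b'\leq i]\bigr)\bigl([i<w(b')]-[i<w(a')]\bigr),
\]
which is $1$ if \eqref{cross} holds and $0$ otherwise.
\end{proof}

\subsection{Choosing the exchange}
Let
\[
   S:=\{\,j\in\ZZ\mid j\text{ is noncentral and }|w(j)-j|<n\,\}.
\]
The complement of $S$ is a union of residue classes, on each of which $w$ is translation by $0$, $n$, or $-n$. So $S$ is stable under $w^{\pm1}$, as well as under $j\mapsto j\pm n$ and $j\mapsto1-j$. By \eqref{step},
\begin{equation}\label{outside}
   c_j=c_{j-1}\quad\text{for } j\notin S.
\end{equation}

\begin{proof}[Proof of \eqref{exchange}]
\emph{Case 1: some $j\in S$ satisfies $w^{-1}(j)<j<w(j)$.} Put $p:=w^{-1}(j)\in S$, so that $p<j<p+n$, and take
\[
   (a,b):=
   \begin{cases}
      (p,j)&\text{if } w(j)\leq p+n,\\
      (j,p+n)&\text{if } w(j)>p+n.
   \end{cases}
\]
Either way, $a$ and $b$ are noncentral and incongruent, and
\[
   a<b\leq w(a)<w(b)\leq a+n.
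\]
So \eqref{effect} applies. Every conjugate $(a',b')$ satisfies $b'\leq w(a')$ or $w(b')\leq a'$, so \eqref{cross} never holds. Hence $w\tau_{ab}$ has the same crossing numbers as $w$, and it is permissible.

\smallskip
\emph{Case 2: there is no such $j$.} By the symmetry $j\mapsto1-j$, no $j\in S$ satisfies $w^{-1}(j)>j>w(j)$ either. So if $j\in S$ is not fixed, then $w(j)$ and $w^{-1}(j)$ lie on the same side of $j$. Thus \eqref{step} becomes
\begin{equation}\label{inside}
   c_j-c_{j-1}=[w(j)>j]-[w(j)<j]\quad\text{for } j\in S.
\end{equation}
By \eqref{outside} and \eqref{inside}, the difference $c_j-c_{j-1}$ changes sign under $j\mapsto1-j$. Summing over $-i<j\leq i$ for $i\geq0$ gives $c_{-i}=c_i$.

Let $c:=\min_ic_i$. We claim that $c<s$. If not, then $c_i=s$ for all $i$, so $w$ fixes $S$ pointwise by \eqref{inside}. Then $w(j)-j\in\{n,0,-n\}$ for all $j$, and $c_i=s$ is the number of residue classes on which the value is $n$. So $w$ is extreme, contrary to assumption. Moreover $S$ is nonempty. Otherwise $w$ would shift $m$ of the $2m$ noncentral classes by $n$ and the other $m$ by $-n$, giving $c=m\geq s$.

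By \eqref{outside}, we can therefore choose consecutive elements $a<b$ of $S$ with
\[
   c_a=c_{a+1}=\dotsb=c_{b-1}=c.
\]
Since $S$ contains the two distinct classes of $a$ and $1-a$, we have $b<a+n$, and so $a\not\equiv b$. Minimality of $c$ gives $c_a\leq c_{a-1}$ and $c_b\geq c_{b-1}$. By \eqref{inside},
\[
   w(a)\leq a<b\leq w(b),
\]
so $(a,b)$ is an increasing pair. Now $w(b)$ is an element of $S$ less than $b+n$, and the predecessor of $b+n$ in $S$ is $a+n$. Hence $w(b)\leq a+n$. In the same way, $w(a)>a-n$ implies $w(a)\geq b-n$. So \eqref{effect} applies.

Each conjugate $(a',b')$ is again a pair of consecutive elements of $S$. Hence a given $i$ satisfies $a'\leq i<b'$ for at most one conjugate. When it does, $c_i=c$, by periodicity and the relation $c_{-i}=c_i$. So the exchange affects only crossing numbers equal to $c$, and it raises them to at most $c+1\leq s$. Thus $w\tau_{ab}$ is permissible.
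\end{proof}

This completes the proof of the Main Theorem.

\end{document}
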